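# Sharp error bounds and Kurdyka–Łojasiewicz exponents for two quadratics over a polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Li proved that the trust region subproblem has a Hölder error bound with exponent 1/4, and KL exponent 3/4 at its global minimizers. We show that both exponents persist when the ball is replaced by an arbitrary quadratic constraint and any number of linear constraints is added. No convexity or constraint qualification is needed, and the KL exponent 3/4 holds at every local minimizer. At arbitrary points the sharp KL exponent is $1-1/(2\kappa+2)$, where $\kappa$ is the Witt index of the homogenized constraint. With a second quadratic constraint, even an ellipsoidal one, there is no dimension-free exponent.

## 1. Introduction

A *quadratic* is a real polynomial of degree at most two. We write $\iota_Z$ for the indicator function of $Z$, $\partial$ for the limiting subdifferential, and $\nabla_E$ for the gradient along a subspace $E$. For nonnegative sequences, $a\gtrsim b$ means $b=O(a)$, and $a\asymp b$ means $a\gtrsim b\gtrsim a$.

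A lower semicontinuous function $\Phi$ has *KL exponent* $\theta\in[0,1)$ at $\bar x\in\operatorname{dom}\Phi$ if, for some $c,\varepsilon>0$,
$$\operatorname{dist}(0,\partial\Phi(x))\ge c\,(\Phi(x)-\Phi(\bar x))^\theta$$
whenever $|x-\bar x|<\varepsilon$ and $0<\Phi(x)-\Phi(\bar x)<\varepsilon$. It has *growth exponent* $\rho$ at $\bar x$ if, for some $\tau$ and all $x$ near $\bar x$,
$$\operatorname{dist}(x,\{\Phi\le\Phi(\bar x)\})\le\tau\,(\Phi(x)-\Phi(\bar x))_+^{\rho}.$$
It is a standard consequence of Ekeland's principle that KL exponent $\theta$ implies growth exponent $1-\theta$; see [3].

### Previous results

- **The ball.** Jiang and Li [7] study the trust region subproblem (TRS), $\min\{x^TAx-2b^Tx:|x|\le1\}$. They prove an error bound with exponent 1/4, and KL exponent 3/4 at global minimizers. Both exponents are 1/2 outside their *ill case*, in which $\lambda_1=\lambda_{\min}(A)\le0$, $b\in\operatorname{range}(A-\lambda_1I)$ and $|(A-\lambda_1I)^\dagger b|=1$.
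- **The sphere.** Gao, Liu, Chen and Yuan [5] obtain KL exponent 3/4 for a quadratic on the sphere. Chen, Pan and Qi [2] recently proved it at every point for piecewise linear-quadratic functions on the sphere, with pointwise refinements. This is the strongest KL result in this direction that I know.
- **One quadratic.** For one nonconvex quadratic and a polyhedron, Luo and Sturm [11] prove a local error bound with exponent 1/2. Li and Pong [10] prove the corresponding KL exponent 1/2.
- **Several quadratics.** For *convex* quadratic inequalities, Wang and Pang [14] give an error bound exponent that is bounded below in terms of the number of inequalities. Without convexity, the general polynomial bounds [1, 9] give exponents that decay exponentially with the dimension.

### New results

**Theorem 1.** Let $P\subseteq\mathbb R^n$ and $C\subseteq\mathbb R^2$ be polyhedra, and let $F:\mathbb R^n\to\mathbb R^2$ have quadratic components. Suppose $S=\{x\in P:F(x)\in C\}$ is nonempty. For every bounded set $K$ there is $\tau$ such that
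$$\operatorname{dist}(x,S)\le\tau\big(\operatorname{dist}(x,P)+\operatorname{dist}(F(x),C)\big)^{1/4}\qquad(x\in K).$$

For a symmetric matrix $B$, let $w(B)$ be the smaller of its numbers of positive and of negative eigenvalues (its Witt index). For a quadratic $g$, let $\hat g$ be the symmetric matrix with $g(x)=(1,x)^T\hat g\,(1,x)$, and put $w(g)=w(\hat g)$. This number does not increase when $g$ is restricted to an affine subspace.

We consider proper functions of the form
$$\Phi=\min_{1\le j\le J}\,(f_j+\iota_{Z_j}),\qquad Z_j=\{x\in P_j:\ g_j(x)\in I_j\}.\tag{1}$$
Here $f_j,g_j$ are arbitrary quadratics, $P_j$ are polyhedra, and $I_j$ are closed intervals, possibly single points or unbounded. The class includes:

- the generalized TRS with any number of linear constraints;
- piecewise linear-quadratic functions on any quadric, with or without an $\ell_0$ penalty;
- the maximum of any two quadratics, whose convex case is studied in [6].

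**Theorem 2.** Let $\Phi$ be as in (1).

(a) If $\Phi$ attains its minimum $\Phi^*$, then for every bounded $K$ there is $\tau$ with $\operatorname{dist}(x,\operatorname{argmin}\Phi)\le\tau(\Phi(x)-\Phi^*)^{1/4}$ on $K$.

(b) $\Phi$ has KL exponent 3/4 at every local minimizer.

(c) Let $\kappa\ge0$ be an integer with $w(g_j-\gamma)\le\kappa$ for every $j$ and every finite endpoint $\gamma$ of $I_j$. Then $\Phi$ has KL exponent $1-\frac1{2\kappa+2}$ at every point of its domain. For every $\kappa\ge1$ this exponent is best possible.

One can take $\kappa=1$ for the Lorentz cone and for every convex or concave $g$. So (c) contains the 3/4 theorems of [2, 5, 7].

The next theorem extends the dichotomy of [7]. It also shows that Theorems 1, 2(a) and 2(b) are sharp.

**Theorem 3.** Let $f,g$ be quadratics, and let $\bar x$ be a local minimizer of $\Phi=f+\iota_{\{g\le0\}}$ with $g(\bar x)=0$ and $e=\nabla g(\bar x)\ne0$. Let $\lambda\ge0$ be the Lagrange multiplier, and put $B=\nabla^2g$ and $H=\nabla^2f+\lambda B$. Call $\bar x$ *ill* if $e\perp\ker H$ and some $v\in\ker H$ satisfies $v^TBv>0$ or $\lambda v^TBv\neq0$.

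If $\bar x$ is ill, the smallest KL exponent at $\bar x$ is 3/4 and the largest growth exponent is 1/4. Otherwise both properties hold with exponent 1/2.

For a global minimizer of the TRS, "ill" means that $H\succeq0$ is singular and $\bar x\perp\ker H$. This is exactly the ill case of [7].

Finally, the results fail for the Celis–Dennis–Tapia problem, which has two ellipsoidal constraints.

**Theorem 4.** For every $n\ge3$ there is a problem $\min\{f:g_+\le0,\ g_-\le0\}$ in $\mathbb R^n$, with $f$ quadratic and $g_\pm$ strongly convex quadratics, that has the following properties. Slater's condition holds. At some global minimizer the constraint gradients are linearly independent and both multipliers are positive. Yet every growth exponent there is at most $\frac1{2n-2}$, and every KL exponent is at least $1-\frac1{2n-2}$.

Thus the worst error bound exponent is 1/2 for one quadratic and 1/4 for two, while for three it has no positive lower bound. In particular, the natural guess $2^{-m}$ for $m$ quadratics is false.

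By the rate theorem of [4], Theorem 2 applies to descent methods satisfying the usual sufficient decrease and relative error conditions with fixed constants. Their objective values converge at rate $O(k^{-2})$ if the limit is a local minimizer, and at rate $O(k^{-1-1/\kappa})$ for any limit when $\kappa\ge1$. Our proofs are by contradiction and do not give explicit constants.

Throughout, we pass to subsequences freely and often omit the sequence index $k$. We use the following elementary fact: if $q$ is a quadratic, $q(0)=0$ and $x_k\to0$, then
$$q(x_k)=O(|\nabla q(x_k)|^2).\tag{2}$$
This is trivial if $\nabla q(0)\neq0$, and follows by diagonalization otherwise.

## 2. An inequality for symmetric pencils

**Lemma 5.** Let $A,B$ be real symmetric matrices, $X_k$ a bounded sequence of vectors, and $\mu_k$ real numbers. Put
$$h_k=X_k^T(A+\mu_kB)X_k,\qquad\delta_k=|(A+\mu_kB)X_k|.$$
Then $h_k=O(\delta_k^{1+1/R})$ in each of the following cases.

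(a) $X_k^TBX_k=0$, and $R=2\kappa+1$ for an integer $\kappa\ge w(B)$.

(b) $A$ has at most one negative eigenvalue, $\mu_k\to0$, $h_k>0$, $X_k^TBX_k=O(h_k)$, and $R=3$.

*Proof.* Suppose instead that $h\ne0$ and $\delta^{1+1/R}=o(|h|)$ along a subsequence.

**Step 1: normalization.** Restrict $A,B$ to the orthogonal complement of $\ker A\cap\ker B$, and project $X$ onto it. This changes none of $h$, $\delta$, $X^TBX$. Next divide $X$ by its norm. This multiplies $\delta^{1+1/R}/|h|$ by the bounded factor $|X|^{1-1/R}$.

So we may assume $\ker A\cap\ker B=0$ and $|X|=1$. Then $|h|\le\delta$, which forces $\delta\to0$.

Let $\mu\to\bar\mu\in[-\infty,\infty]$. Put $t=\mu-\bar\mu$ if $\bar\mu$ is finite, and $t=1/\mu$ otherwise. We may assume $t\ne0$, because $h=O(\delta^2)$ for a fixed matrix.

**Step 2: orders of the eigenvalues.** By Rellich's theorem [12], a real symmetric matrix depending analytically on one real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis. Apply this to $A+\bar\mu B+tB$, or to $B+tA$ if $\bar\mu$ is infinite.

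We obtain an orthonormal eigenbasis $\xi_i(t)$ of $A+\mu B$, analytic at $t=0$. Each eigenvalue either has the form
$$\lambda_i(t)=c_it^{m_i}(1+O(t)),\qquad c_i\ne0,\quad m_i\ge-1,$$
or vanishes identically, in which case we put $m_i=\infty$. Let $s$ be the number of infinite $m_i$. We claim that
$$s+\sum_{1\le m_i<\infty}\lfloor m_i/2\rfloor\le w(B),\tag{3}$$
$$s+\sum_{1\le m_i<\infty}\lfloor(m_i-1)/2\rfloor\le w(A)\qquad\text{if }\bar\mu=0.\tag{4}$$

We use the canonical form of real symmetric pencils [8, 13]. Let $D_m$ be the $m\times m$ matrix with ones on the antidiagonal and zeros elsewhere, and let $D_m'=D_{m-1}\oplus0$. Since there is no common kernel, $A+\mu B$ is congruent, by a constant matrix, to a direct sum of blocks of four kinds:

1. $\pm((\mu-\mu_0)D_m+D_m')$ with $\mu_0$ real;
2. $\pm(D_m+\mu D_m')$;
3. $\begin{pmatrix}0&L\\L^T&0\end{pmatrix}$, where $L=\mu[I_p\ \,0]+[0\ \,I_p]$ has size $p\times(p+1)$ and $p\ge1$;
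4. blocks on which every nontrivial real combination of $A$ and $B$ is invertible.

The $m_i$ are the exponents of the local Smith form at $t=0$, so they can be read off block by block. If $\bar\mu$ is finite, the positive finite $m_i$ are the sizes of the blocks of kind 1 with $\mu_0=\bar\mu$. If $\bar\mu$ is infinite, they are the positive numbers $m-1$ from blocks of kind 2. The number of blocks of kind 3 is $s$, and on each of them both $A$ and $B$ have Witt index $p\ge1$.

Since $w(D_m)=\lfloor m/2\rfloor$ and $w$ is superadditive under direct sums, (3) and (4) follow.

**Step 3: dominant orders.** Put $y_i=\xi_i(t)^TX$, and for finite $m$ put $T_m=\sum_{m_i=m}\lambda_iy_i^2$. Since $|y_i|\le1$ and $|\lambda_iy_i|\le\delta$,
$$h=\sum_mT_m,\qquad T_m=O\big(\min\{|t|^m,\ \delta^2|t|^{-m}\}\big).\tag{5}$$

Differentiate $X^T(A+\mu(t)B)X=\sum\lambda_i(t)(\xi_i(t)^TX)^2$ in $t$ with $X$ fixed, and multiply by $t$:
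$$t\mu'(t)\,X^TBX=\sum_it\lambda_i'y_i^2+2t\sum_i\lambda_iy_i\,(\xi_i')^TX.$$
The left side is zero in case (a), and $O(|t|\delta)$ in case (b). The last term is $O(|t|\delta)$. For finite $m_i$ we have $t\lambda_i'=(m_i+O(t))\lambda_i$. Hence
$$\sum_m mT_m=O(|t|\delta).\tag{6}$$

We may assume that each $T_m/h$ converges in $[-\infty,\infty]$. Call $m$ *dominant* if this limit is nonzero. By (5), a dominant order exists, and every dominant $m$ satisfies
$$\delta^{1+1/R}=o(|t|^m),\qquad|t|^m=o(\delta^{1-1/R}).\tag{7}$$
In particular $m\ge1$. If $m<l$ are both dominant, then (7) gives $|t|^{m(R+1)}=o(|t|^{l(R-1)})$, so
$$m(R+1)>l(R-1).\tag{8}$$

In both cases we will show that
$$h=O(|t|\delta).\tag{9}$$
This follows at once from (5) and (6) if only one order is dominant. Together with $\delta^{1+1/R}=o(|h|)$ and (7), it implies
$$\delta=o(|t|^R),\qquad\text{and every dominant order is at least }R.\tag{10}$$

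**Step 4: case (a).** Suppose $m<l$ are both dominant. Then (8) reads $m>\kappa(l-m)$, so $m\ge\kappa+1$ and $l\ge\kappa+2$. This gives $\lfloor m/2\rfloor+\lfloor l/2\rfloor\ge\kappa+1$, contrary to (3).

So only one order is dominant, and (10) holds. Some finite $m_i$ is therefore at least $2\kappa+1$. By (3), $s=0$ and all $m_i\le2\kappa+1=R$. But then $\delta\ge\min_i|\lambda_i|\gtrsim|t|^R$, contradicting (10).

**Step 5: case (b).** By (4), at most one index has $m_i\ge3$, and for that index $m_i\in\{3,4,\infty\}$. Inequality (8) reads $2m>l$. So if several orders are dominant, they are exactly 2 and 3.

We claim that in this situation $T_2\le0$. Let $\xi(t)=\sum\xi^{(j)}t^j$ be one of the eigenvectors, with eigenvalue $ct^2+O(t^3)$. Let $\eta(t)=\sum\eta^{(j)}t^j$ be the eigenvector whose eigenvalue has order 3. Expanding the eigenvalue equations gives
$$A\xi^{(0)}=0,\qquad A\xi^{(1)}=-B\xi^{(0)},\qquad A\xi^{(2)}+B\xi^{(1)}=c\,\xi^{(0)},$$
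$$A\eta^{(0)}=0,\qquad A\eta^{(1)}=-B\eta^{(0)},\qquad A\eta^{(2)}+B\eta^{(1)}=0.$$
Write $[u,v]=u^TAv$. These equations imply
$$[\xi^{(1)},\xi^{(1)}]=-c,\qquad[\xi^{(1)},\eta^{(1)}]=0,\qquad[\eta^{(1)},\eta^{(1)}]=0.$$

Suppose $c>0$. Since $A$ has at most one negative eigenvalue, $[\cdot,\cdot]$ is positive semidefinite on the $[\cdot,\cdot]$-orthogonal complement of $\xi^{(1)}$. The isotropic vector $\eta^{(1)}$ lies in this complement, so it is orthogonal to the whole complement. It is also orthogonal to $\xi^{(1)}$. Thus $A\eta^{(1)}=0$, and the unit vector $\eta^{(0)}$ lies in $\ker A\cap\ker B$. This is impossible, so $c<0$ and $T_2\le0$.

Now (5) and (6) give $3h=T_2+O(|t|\delta)+o(h)$. As $h>0$, (9) holds in this situation too.

So (10) always holds. The dominant order is then the order $m_i\in\{3,4\}$ of a single index $i$. Every other index has $m_j\le2$, so $y_j=O(\delta/t^2)\to0$ and $y_i^2\to1$. Hence $h\asymp|T_{m_i}|\gtrsim t^4$. But (9) and (10) give $h=o(t^4)$, a contradiction. ∎

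## 3. Proof of Theorems 1 and 2(a)

We use a quadratic penalization in the style of the Borwein–Preiss variational principle. For earlier uses of second-order conditions in error bounds, see [15].

**Reduction.** Replace $P$ by $P\times C$ and $F$ by $(x,u)\mapsto F(x)-u$. For $x\in K$, consider the point $(\Pi_Px,\Pi_CF(x))$, where $\Pi$ denotes projection. This point stays bounded, and its residual is $O(\operatorname{dist}(x,P)+\operatorname{dist}(F(x),C))$. It therefore suffices to treat $C=\{0\}$ and points of $P$.

**Approximate second-order critical points.** Put $\varphi=|F|$. If the theorem fails, there is a bounded sequence $z_k\in P$ with
$$d_k=\operatorname{dist}(z_k,S)>0,\qquad\varphi(z_k)^{1/4}=\eta_kd_k,\qquad0<\eta_k\to0.$$
Let $x_k$ minimize $\varphi(x)^{1/4}+4\eta_k|x-z_k|^2/d_k$ over $P$. Comparison with $z_k$ gives $|x_k-z_k|\le d_k/2$ and $\varphi(x_k)\le(\eta_kd_k)^4$. In particular $0<\varphi(x_k)\to0$.

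We may assume that all $x_k$ lie in the relative interior of one face of $P$ and, after a translation, that $x_k\to0$. Let $E$ be the linear span of this face, and restrict all functions to $E$. The first- and second-order optimality conditions give
$$|\nabla\varphi(x_k)|\le16\eta_k\varphi(x_k)^{3/4},\qquad\nabla^2\varphi(x_k)\succeq-\frac{32\eta_k\varphi(x_k)^{3/4}}{d_k}I\succeq-32\eta_k^4d_k^2I.\tag{11}$$

Rotate $\mathbb R^2$ so that $F(x_k)/\varphi(x_k)\to(1,0)$. Write $F=(f,g)$ and $\mu_k=g(x_k)/f(x_k)\to0$. At $x_k$,
$$\nabla\varphi=\frac f\varphi(\nabla f+\mu\nabla g),\qquad\nabla^2\varphi=\frac f\varphi(\nabla^2f+\mu\nabla^2g)+uu^T,\qquad u=\frac{f\nabla g-g\nabla f}{\varphi^{3/2}}.$$
Passing to the limit gives $f(0)=0$ and $\nabla f(0)=0$.

Moreover, $\nabla^2f$ has at most one negative eigenvalue. Otherwise it would be negative definite on some plane, and a unit vector in that plane orthogonal to $u$ would violate (11) for large $k$. So $A=\hat f=0\oplus\frac12\nabla^2f$ has at most one negative eigenvalue.

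**Conclusion.** Apply Lemma 5(b) with $B=\hat g$ and $X_k=(1,x_k)$. Here $h=f+\mu g\sim\varphi$ and $X^TBX=g=O(h)$. Also
$$(A+\mu B)X=\big(h-\tfrac12x^Tr,\ \tfrac12r\big),\qquad r=\nabla f(x)+\mu\nabla g(x).\tag{12}$$
By (11), $\delta=o(h^{3/4})$. This contradicts the lemma and proves Theorem 1.

For Theorem 2(a), apply Theorem 1 to each piece that attains the value $\Phi^*$, with $F=(f_j,g_j)$ and $C=(-\infty,\Phi^*]\times I_j$. On every other piece, $f_j-\Phi^*$ is bounded away from zero on the compact set $Z_j\cap\overline K$. ∎

## 4. Proof of Theorem 2(c)

We first reduce to a single face, as is done for the sphere in [2].

**Lemma 6.** Let $\Phi$ be as in (1), with $\Phi(0)=0$. Suppose that $\theta\in[1/2,1)$ is not a KL exponent at $0$. Then there are

- an index $j$ and a finite endpoint $\gamma$ of $I_j$,
- a linear subspace $E$,
- points $x_k\in P_j\cap E$ with $x_k\to0$, and real numbers $\mu_k$,

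such that $f=f_j$ and $g=g_j-\gamma$ satisfy
$$f(0)=g(0)=g(x_k)=0,\qquad f(x_k)>0,\qquad|\nabla_E(f+\mu_kg)(x_k)|=o(f(x_k)^\theta).\tag{13}$$

*Proof.* There are $x_k\to0$ with $0<\Phi(x_k)\to0$, and subgradients $v_k$ at $x_k$ with $|v_k|=o(\Phi(x_k)^\theta)$. By the definition of $\partial$, we may take them to be Fréchet subgradients.

We may assume that $x_k\in Z_j$ and $\Phi(x_k)=f_j(x_k)$ for a fixed $j$. We may also assume that all $x_k$ lie in the relative interior of one face of $P_j$. This face contains $0$; let $E$ be its span. Put $f=f_j$, so that $f(0)=0$.

We have $\Phi\le f$ on $Z_j$, with equality at $x_k$. So the gradient of $f$ at $x_k$ along any smooth manifold in $Z_j$ through $x_k$ has norm at most $|v_k|$. By (2), there is then no fixed subspace $E'$ containing the $x_k$ such that $Z_j$ contains a neighbourhood of each $x_k$ in $E'$.

Taking $E'=E$ rules out $g_j(x_k)\in\operatorname{int}I_j$. So we may assume that $g_j(x_k)=\gamma$ is a fixed endpoint. Taking for $E'$ the critical set of $g|_E$, on which $g$ is constant, rules out $\nabla_Eg(x_k)=0$.

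Hence $E\cap\{g=0\}$ is, near $x_k$, a smooth manifold contained in $Z_j$. The gradient of $f$ along it has the form $\nabla_E(f+\mu_kg)(x_k)$. ∎

Now let $\theta=\frac{2\kappa+1}{2\kappa+2}$, and suppose this is not a KL exponent at some point. After translating and subtracting a constant, Lemma 6 applies. Restrict $f,g$ to $E$, and take $A=\hat f$, $B=\hat g$, $X_k=(1,x_k)$.

Then $h=f(x_k)$, and (12) and (13) give $\delta=o(h^\theta)$. Lemma 5(a) gives $h=O(\delta^{1/\theta})$, a contradiction.

**Sharpness.** Let $\kappa\ge1$. Use the variables $x_1,\dots,x_\kappa,y_0,\dots,y_{\kappa-1}$, put $x_0=1$, and define
$$f=\sum_{i+j=\kappa+1}x_ix_j-\sum_{i+j=\kappa}y_iy_j,\qquad g=\sum_{i+j=\kappa}x_ix_j-\sum_{i+j=\kappa-1}y_iy_j.$$
The sums run over ordered pairs of admissible indices. Then $\hat g=D_{\kappa+1}\oplus(-D_\kappa)$, so $w(g)=\kappa$. Also $\nabla g(0)\ne0$.

For small $t>0$, take $x_i=t^i$ and $y_i=pt^i$, where $p^2=(\kappa+1)t/\kappa$. At this point $g=0$ and $f=t^{\kappa+1}/\kappa$. The only nonzero component of $\nabla f-t\nabla g$ is the $y_0$-component, which equals $2pt^\kappa$.

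So $f+\iota_{\{g=0\}}$ has a subgradient of norm $\asymp t^{\kappa+1/2}\asymp f^\theta$, and no exponent smaller than $\theta$ holds at $0$. The same is true of $f+\iota_{\{g\ge0\}}$. ∎

## 5. Proof of Theorem 2(b)

A local minimizer over a polyhedron need not be a local minimizer on the affine hull of a face. The example above shows that the exponent on such a hull can be close to 1. We therefore need an argument that stays inside the polyhedron. It uses leading forms, as in the Newton polyhedron method.

Let $0$ be a local minimizer with $\Phi(0)=0$, and suppose that 3/4 is not a KL exponent there. Take $f,g,E,x_k,\mu_k$ and $P=P_j$ from Lemma 6, and put $\delta_k=|\nabla_E(f+\mu_kg)(x_k)|$. Local minimality gives
$$f\ge0\quad\text{on }P\cap\{g=0\}\text{ near }0.\tag{14}$$

**Step 1: separating scales.** Along a subsequence we can write
$$x_k=\sum_{i=1}^ra_{i,k}e_i,\qquad a_{i,k}>0,\qquad a_{i,k}/a_{i-1,k}\to0,$$
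where $e_1,\dots,e_r\in E$ are orthonormal and $a_{0,k}=1$. To get this standard decomposition, let $e_1=\lim x_k/|x_k|$ and $a_{1,k}=e_1^Tx_k$. Then repeat with the remainder until it vanishes.

For $c=(c_0,\dots,c_r)$ with $c_0=1$, put $x_k(c)=\sum_{i\ge1}c_ia_{i,k}e_i$. Thus $x_k=x_k(\mathbf 1)$. If $c$ ranges over a compact set of vectors with positive entries, then
$$x_k(c)\in P\quad\text{for all large }k,\text{ uniformly in }c.\tag{15}$$
Indeed, let $\ell\ge0$ be a defining inequality of $P$. If $\ell(0)>0$, it holds near $0$. If $\ell(0)=0$, then either all $\ell(e_i)$ vanish, or the first nonzero one is positive because $\ell(x_k)\ge0$. In the latter case that term dominates $\ell(x_k(c))$.

**Step 2: leading forms.** We may assume that all ratios $a_ia_j/(a_{i'}a_{j'})$ converge in $[0,\infty]$. Let $q$ be a quadratic with $q(0)=0$ that does not vanish identically on $V=\operatorname{span}(e_i)$. Then
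$$q(x_k(c))=\sum_{0\le i\le j\le r}q_{ij}\,a_ia_j\,c_ic_j,\qquad q_{00}=0,$$
with constants $q_{ij}$. Define the *size* of $q$ to be a product $a_ia_j$ of largest order among those with $q_{ij}\ne0$.

Divided by its size, this expression converges coefficientwise to a nonzero quadratic form $q^0$ in $c_0,\dots,c_r$. The $a_i$ have distinct orders, so

> each index occurs in at most one monomial of $q^0$.

Neither $f$ nor $g$ vanishes identically on $V$. For $f$ this follows from $f(x_k)>0$. If $g$ vanished on $V$, then (13) would contradict (2) for $f|_V$.

We may assume that $f^0$ and $g^0$ are linearly independent. If they are proportional, then $f_{ij}=\lambda g_{ij}$ on the monomials of $g^0$, for a constant $\lambda$. Replace $f$ by $f-\lambda g$ and $\mu_k$ by $\mu_k+\lambda$. This preserves (13) and (14), and the new $f^0$ contains no monomial of $g^0$.

Let $\alpha$ and $\beta$ be the sizes of $f$ and $g$. Since $f(x_k)=O(\alpha)$ and $g(x_k)=0$,
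$$\delta=o(\alpha^{3/4}),\qquad g^0(\mathbf 1)=0.$$

**Step 3: $f^0$ has a negative coefficient.** Put $M=\max\{\alpha,|\mu|\beta\}$, and let $(\alpha/M,\mu\beta/M)\to(\sigma,\nu)\ne(0,0)$. We claim that for every monomial $c_ic_j$ of $f^0$ or $g^0$, with $i\le j$,
$$\sigma\,\partial_jf^0(\mathbf 1)+\nu\,\partial_jg^0(\mathbf 1)=0.\tag{16}$$
Here $j\ge1$, and the left side is the limit of $a_je_j^T\nabla(f+\mu g)(x_k)/M$. So it suffices to show that $a_j\delta=o(M)$.

For a monomial of $f^0$ we have $a_j=O(\alpha^{1/2})$, so $a_j\delta=o(\alpha^{5/4})=o(M)$. For such a monomial, also $\partial_jf^0(\mathbf 1)\ne0$, and hence
$$|e_j^T\nabla f(x_k)|\asymp\alpha/a_j\gtrsim\alpha^{1/2}.$$
Since $\delta=o(\alpha^{1/2})$ and $\nabla g(x_k)$ is bounded, it follows that $|\mu|\gtrsim\alpha^{1/2}$. Therefore
$$M\ge(\alpha|\mu|\beta)^{1/2}\gtrsim\alpha^{3/4}\beta^{1/2}.$$
For a monomial of $g^0$ we have $a_j=O(\beta^{1/2})$, so again $a_j\delta=o(M)$. This proves (16).

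Suppose $\alpha\asymp\beta$. Then each index occurs in at most one of the distinct monomials of $f^0$ and $g^0$ taken together. So (16) gives $\sigma f^0+\nu g^0=0$, contrary to linear independence. Hence $\alpha/\beta$ tends to $0$ or $\infty$, and $f^0$ and $g^0$ have no monomial in common.

Applying (16) to a monomial of $f^0$ shows $\nu\ne0$. Applying it to a monomial of $g^0$ shows $\sigma>0$.

Since $g^0(\mathbf 1)=0$, the form $g^0$ has coefficients of both signs. Apply (16) to a monomial of $g^0$ whose coefficient has the sign of $\nu$. We get $\partial_jf^0(\mathbf 1)<0$, so $f^0$ has a negative coefficient.

**Step 4: the monomials vary independently.** We claim that the monomials of $f^0$ and $g^0$ can be given arbitrary positive values simultaneously, by a choice of $c\in(0,\infty)^{r+1}$.

It suffices to show that every nonempty set $\mathcal M$ of these monomials has an index that occurs in exactly one member. Indeed, one can then remove that member, prescribe the others by induction, and finally adjust that coordinate.

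The claim is symmetric in $f$ and $g$, so suppose $\alpha=o(\beta)$. If $\mathcal M$ contains no monomial of $f^0$, any index occurring in $\mathcal M$ works. Otherwise let $i$ be the least index occurring in an $f^0$-monomial of $\mathcal M$, and let $c_ic_j$ be that monomial.

If $j$ occurs in no other member, we are done. If it does, that member is a monomial $c_jc_l$ of $g^0$. Then $a_l/a_i\asymp\beta/\alpha\to\infty$, so $l<i$. Thus $l$ occurs in no $f^0$-monomial of $\mathcal M$, and so it occurs in exactly one member.

**Step 5: contradiction.** Give a large value to one monomial of $f^0$ with negative coefficient, and the value 1 to all other monomials. We obtain a positive vector $c^*$ with $f^0(c^*)<0$ and $g^0(c^*)=g^0(\mathbf 1)=0$. By homogeneity we may take $c_0^*=1$.

Choose an index $j\ge1$ occurring in $g^0$. On the positive orthant, $g^0$ is strictly monotone in $c_j$. So there is a short segment through $c^*$ in the $j$-th direction on which $f^0<0$, and at whose ends $g^0$ has opposite signs.

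By uniform convergence and the intermediate value theorem, for large $k$ this segment contains a point $c$ with $g(x_k(c))=0$ and $f(x_k(c))<0$. These points $x_k(c)$ tend to $0$ and lie in $P$ by (15). This contradicts (14). ∎

## 6. Proof of Theorem 3

Take $\bar x=0$ and $f(0)=0$. Then
$$g(x)=e^Tx+\tfrac12x^TBx,\qquad f(x)=\tfrac12x^THx-\lambda g(x).$$

**The ill case.** Let $v$ be as in the definition, so $e^Tv=0$. Take any $y$ with $e^Ty\ne0$. The implicit function theorem gives a curve $x(t)=tv+s(t)y$ in $\{g=0\}$ with $|s(t)|\asymp t^2$. Along it,
$$f(x(t))=\tfrac12s(t)^2\,y^THy=O(t^4).$$
Local minimality gives $y^THy\ge0$. Such $y$ are dense, so $H\succeq0$.

A feasible $x$ with $f(x)\le0$ therefore satisfies $Hx=0$ and $\lambda g(x)=0$. Since $e\perp\ker H$, it also satisfies $g(x)=\frac12x^TBx$. So $\{\Phi\le0\}$ lies in the closed cone
$$\{x:\ x^TBx\le0,\ \lambda x^TBx=0\},$$
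which does not contain $v$. Hence $\operatorname{dist}(x(t),\{\Phi\le0\})\gtrsim|t|$.

It follows that no growth exponent exceeds 1/4, and no KL exponent is below 3/4. Theorem 2(b) shows that both values are attained.

**The other case.** Suppose that $0$ is not ill and that 1/2 is not a KL exponent. By (2), the KL inequality cannot fail along points with $g<0$. So there are $x_k\to0$ with $g(x_k)=0$ and $f(x_k)>0$, and multipliers $\lambda+\mu_k\ge0$, such that
$$r=Hx+\mu(e+Bx)\quad\text{satisfies}\quad|r|=o(f(x)^{1/2}).\tag{17}$$

Since $f(x)=\frac12x^THx=O(|Hx|^2)$, we have $|r|=o(|Hx|)$. Hence $0\ne\mu\to0$ and $-Hx/\mu\to e$. Thus $e=Hp$ for some $p\in\operatorname{range}H$, and in particular $e\perp\ker H$. We can write $x=v-\mu(p+o(1))$ with $v=v_k\in\ker H$. The equation $g(x)=0$ becomes
$$v^TBv=2\mu\,(e^Tp+o(1)).\tag{18}$$

Suppose $\lambda=0$. Then $\mu>0$. Local minimality gives $y^THy\ge0$ whenever $e^Ty<0$, so $H\succeq0$ and $e^Tp>0$. By (18), $0$ is ill, a contradiction.

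So $\lambda>0$. Since $0$ is not ill, the form $B$ vanishes on $\ker H$, and (18) gives $e^Tp=0$. The subspace $W=\ker H+\mathbb Rp$ is then the kernel of the form $H$ restricted to $e^\perp$.

Take $z\in p+\ker H$, and let $tz+s(t)e$ be the curve through $0$ in $\{g=0\}$. Then $s(t)=-t^2z^TBz/(2|e|^2)+O(t^3)$, and along this curve
$$f=-\tfrac12t^3\,z^TBz+O(t^4).$$
Local minimality forces $z^TBz=0$. Hence the form $B$ vanishes on $W$, and so do $g$ and $f$.

Near $0$, therefore, $W$ is a manifold of local minimizers of $f$ on the hypersurface $\{g=0\}$. The Hessian at $0$ of this restricted function is $H|_{e^\perp}\succeq0$, and its kernel is exactly $W$. Choose local coordinates $(z,u)$ on the hypersurface with $W=\{u=0\}$. Taylor's formula gives $f=O(|u|^2)$ and $|\nabla_uf|\gtrsim|u|$. This contradicts (17).

So KL exponent 1/2 holds, and growth exponent 1/2 follows. ∎

## 7. Proof of Theorem 4

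Let $m=n-1\ge2$, and use variables $(x,t)\in\mathbb R^m\times\mathbb R$. Let $e_1,e_2$ be the first two coordinate vectors of $\mathbb R^m$, and let $Nx=(x_2,\dots,x_m,0)$ be the nilpotent shift. Define
$$p=|Nx|^2-t^2,\qquad h=t-x^TNx,\qquad q=|x|^2-1-\tfrac12p,$$
$$f=p-17q,\qquad g_\pm=q\pm\tfrac14h.$$
Since $\|N\|=1$, the quadratic part of $g_\pm$ is at least $\frac14|x|^2+\frac12t^2$. So $g_\pm$ are strongly convex. Also $g_\pm(0)=-1$, so Slater's condition holds.

**The minimizers.** Expanding gives the identity
$$|Nx-tx|^2=(1+\tfrac12t^2)\,p+2th+t^2q.$$
On the feasible set, $q\le0$ and $|h|\le4|q|$. There,
$$(1+\tfrac12t^2)f\ \ge\ |Nx-tx|^2+(t^2-8|t|+17)|q|\ \ge\ |Nx-tx|^2+|q|.$$
So $f\ge0$ on the feasible set. Equality forces $q=h=p=0$, $|x|=1$ and $Nx=tx$. Since $N$ is nilpotent, the global minimizers are exactly $(\pm e_1,0)$.

At $(e_1,0)$ we have $\nabla p=0$, $\nabla q=(2e_1,0)$ and $\nabla h=(-e_2,1)$. So $\nabla g_+$ and $\nabla g_-$ are linearly independent, and both multipliers equal $17/2$.

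**A flat feasible curve.** Put $x=\rho\,(1,s,\dots,s^{m-1})$ and $t=x^TNx$, so that $h=0$. At $s=0$ we have $q=\rho^2-1$. The implicit function theorem gives $\rho=\rho(s)$ with $\rho(0)=1$ and $q=0$.

This curve is feasible, and on it $f=p$ and $|x|^2=1+p/2$. Hence
$$(1+\tfrac12|Nx|^2)\,f=|x|^2|Nx|^2-(x^TNx)^2\le|x|^2\,|Nx-sx|^2=|x|^2\rho^2s^{2m}.$$
The inequality holds because the Gram determinant equals $|x|^2\operatorname{dist}(Nx,\mathbb Rx)^2$.

So $f=O(s^{2m})$ along the curve, while the distance to the minimizers is at least $|x_2|\sim|s|$. Every growth exponent at $(e_1,0)$ is therefore at most $1/(2m)=1/(2n-2)$. Consequently every KL exponent there is at least $1-1/(2n-2)$. ∎
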